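# A short proof that gradient pricing converges under gradient dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Hssaine and Kamble study price competition under consider-then-choose lexicographic (CLC) demand. Their main theorem says that, under gradient dominance, distributed gradient ascent converges almost surely to a local Nash equilibrium. We give a short, self-contained proof in two steps. One inequality shows that the order of the prices freezes, and a one-dimensional argument then gives convergence. Existence of an equilibrium follows as a by-product, and the step sizes need not be square-summable.

## 1. Previous work and what is new

The result is Theorem 3 of Banerjee, Hssaine and Kamble [1], which builds on their earlier work [2]. The proof in [1] is the only one I know. It has five parts:

- a separate existence proof, which sorts the sellers;
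- a lemma about the endpoints of the price interval;
- a two-case lemma showing that correctly ordered sellers never cross;
- a case analysis of "right", "wrong" and "equal" configurations;
- a convergence lemma, which uses an escape argument, a separation lemma, a squared-distance recursion and a cited theorem for its base case.

I keep their outline: first the order settles, then the prices converge from the top down. Two observations replace the five parts.

1. **One inequality handles crossings and endpoints.** Certain gaps between prices shrink at most in proportion to their size, so small steps cannot close them. Counting the positive gaps then disposes of ties.
2. **Convergence can be proved before the limit is identified.** Each price converges whether or not its seller's optimum is attained. The gradient must vanish at the limit, and this forces attainment.

The new proof needs only $\eta_t\to0$ in place of $\sum\eta_t^2<\infty$. It also needs no uniform margin in the dominance inequality. The proof in [1] uses such a margin, but the hypotheses do not supply one: in the duopoly of Figure 1 of [1], the margin at price $x$ is $x/2$.

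The underlying devices are classical. Small Euler steps preserve suitable polyhedra (see, e.g., [3]), and trapping arguments are standard in stochastic approximation [4]. No result from any of these papers is used.

Section 3 contains the proof. For completeness, the other two theorems of [1] are also proved, in Sections 2 and 4. The appendix is not needed for any of these proofs. It shows that the theorem becomes false if gradient dominance is waived at three-way ties.

## 2. Model and statement

### Demand

Sellers $1,\dots,N$ set prices in $[0,\bar v]$. A CLC customer has a budget $w\in[0,\bar v]$ and a set $A$ of acceptable sellers. The attributes she ranks above price sort the sellers into *tiers*. The remaining attributes give a strict tie-breaking order. Among the sellers $i\in A$ with $p_i\le w$, she chooses by tier, then by price, then by the tie-breaking order.

Budgets have no atom at $\bar v$. This convention is also used in [1], whose proof takes the revenue at $\bar v$ to be zero.

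Let $B_i$ be the set of acceptable sellers in a better tier than $i$, and let $E_i$ be the set of other acceptable sellers in the tier of $i$. The customer buys from $i$ exactly when

$$
i\in A,\qquad p_i\le w<\min_{j\in B_i}p_j,\qquad i\text{ beats every }j\in E_i\text{ on (price, tie-break)}. \tag{1}
$$

Let $D_i(p)$ be the probability of (1), and let $R_i=p_iD_i$. A *local Nash equilibrium* (LNE) is a profile at which each $p_i$ locally maximizes $R_i(\cdot,p_{-i})$.

Two facts can be read off (1).

- $D_i$ is nonincreasing in $p_i$ and nondecreasing in the other prices.
- If $p_j<p_i$, then (1) forces $j\notin B_i\cup E_i$. So $R_i$ does not depend on $p_j$ as long as $p_j<p_i$. This is Theorem 1 of [1].

### Gradients and dynamics

For a set $S$ of sellers with $i\notin S$, put $b(p_S)=\min_{k\in S}p_k$, with value $\bar v$ if $S=\emptyset$. For $0\le x<b(p_S)$, the *undercutting revenue* $r_i^S(x;p_S)$ is the revenue of $i$ at price $x$ when the sellers in $S$ charge $p_S$ and all others charge $0$.

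Let $g_i^S(x;p_S)$ be its derivative in $x$, extended continuously to $0\le x\le b(p_S)$ using (A1) below. Abbreviate $g_i^S(p_i;p_S)$ to $g_i^S(p)$. The right and left gradients of seller $i$ are

$$
g_i^+(p)=g_i^{\{k:\,p_k>p_i\}}(p),\qquad g_i^-(p)=g_i^{\{k\ne i:\,p_k\ge p_i\}}(p).
$$

They coincide unless $i$ is tied with another seller.

In *distributed gradient ascent* (Algorithm 2 of [1]), each seller chooses $f_i\in\{g_i^+(p_t),g_i^-(p_t)\}$ by an independent fair coin. It then sets $p_{i,t+1}=p_{i,t}+\eta_tf_i$, clipped to $[0,\bar v]$.

### Hypotheses

A *chain* is a sequence of distinct sellers with strictly decreasing prices, in which each price maximizes that seller's undercutting revenue relative to the preceding sellers.

**(A1)** Each $g_i^S$ is $L$-Lipschitz in $(x,p_S)$ for the $\ell^1$ norm.

**(A2)** Suppose $b=b(p_S)>0$. Let $m$ maximize $r_i^S(\cdot;p_S)$ on $[0,b)$, with $m=b$ if there is no maximizer. Then $g_i^S(\cdot;p_S)$ has no zero in $[0,b]\setminus\{m\}$.

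**(A3)** If $(S,p_S)$ is a nonempty chain and $m=b$ in (A2), then $g_i^S(b;p_S)>0$.

**(GD)** Each pair of sellers can be oriented, written $i\to j$, so that
$$g_i^+(p)>g_j^-(p)\quad\text{whenever }p_i=p_j\in(0,\bar v).$$
The orientation need not be transitive.

> **Theorem.** Assume (A1)–(A3) and (GD). Let $\eta_t>0$, $\eta_t\to0$ and $\sum_t\eta_t=\infty$. From any initial prices, distributed gradient ascent converges almost surely to an LNE with distinct prices. In particular, such an LNE exists.

### Why this contains Theorem 3 of [1]

Conditions (A1), (A2) and (A3) follow from Conditions 2, 3 and 4 of Assumption 3 in [1].

*Condition 2* is the Lipschitz bound within each strict ordering of the prices. The pieces fit together across ties within $S$. Indeed, put $\Omega=\{i\in A,\ B_i\cup E_i\subseteq S\}$. By (1),
$$
r_i^S(x;p_S)=x\Big[\Pr\big(\Omega,\ w<\min_{j\in B_i}p_j\big)-\Pr(\Omega,\ w<x)\Big].
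$$
So $g_i^S$ is continuous from below in $p_S$. Each tie can be approached from below within every adjacent ordering, so the pieces agree there. The domain is convex, and (A1) follows.

*Condition 3* states that $|g_i^S(x;p_S)|\ge K|x-m|$ for some $K>0$. This gives (A2).

*Condition 4* is (A3) with chains defined by maximizing over $[0,b]$. A maximizer over $[0,b)$ also maximizes over $[0,b]$, because demand is nonincreasing in the seller's own price.

Finally, (GD) is Assumption 2 of [1]. That assumption ranges over all prices of the other sellers, so it includes profiles where a third seller also charges $p_i$. There the gradient of $i$ may be only one-sided, and we require the inequality only for its right gradient. Thus (GD) holds whether Assumption 2 is read literally, with a two-sided derivative, or as applying to the one-sided gradients that the algorithm uses.

The no-crossing argument of [1] needs the same comparison when other sellers lie between $i$ and $j$. The appendix shows that these profiles cannot be exempted. I do not treat the variant that constrains only the left gradient of $i$ there.

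## 3. Proof of the theorem

We first record the signs of the gradient. In (A2), the revenue is nonnegative, vanishes at $0$ and is not identically zero. Its derivative has constant sign on each side of $m$. Hence

$$
m>0,\qquad g_i^S>0\ \text{ on }[0,m),\qquad g_i^S<0\ \text{ on }(m,b]. \tag{2}
$$

If $b=\bar v$, the revenue tends to $0$ at $\bar v$, so $m<\bar v$. In particular, $g_i^S<0$ at $x=\bar v$. At $x=0$ we have $g_i^S>0$ if $b>0$, and $g_i^S\ge0$ always, by continuity.

### Step 1. Almost surely, the prices eventually keep one strict order

Call the following quantities *gaps*:
$$
p_i,\qquad \bar v-p_i,\qquad p_i-p_j\quad(i\to j).
$$
Before clipping, a step changes a gap $\gamma$ by $\eta_t\dot\gamma$, where $\dot\gamma$ is $f_i$, $-f_i$ or $f_i-f_j$ respectively. We claim that, whatever the coins show,

$$
\dot\gamma\ \ge\ -2NL\,\gamma \tag{3}
$$

for every gap of the first two kinds and every positive gap of the third kind.

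In each case we close the gap and apply (A1). Write $f_i=g_i^S(p)$. Lowering $p_i$ to $0$ gives $f_i\ge-Lp_i$. Raising $p_i$ and the prices in $S$ to $\bar v$ gives $f_i\le NL(\bar v-p_i)$.

For $\gamma=p_i-p_j>0$, write $f_j=g_j^T(p)$, so that $S\cup\{i\}\subseteq T$. The prices in $T\setminus S$ lie in $[p_j,p_i]$. Lower them all to $p_j$, obtaining a profile $q$ with $\|p-q\|_1\le N\gamma$. Then
$$g_i^S(q)\ge g_j^T(q).$$
When $0<q_j<b(q_S)$, this follows from (GD) with the sellers outside $T\cup\{j\}$ placed at $0$. The remaining cases follow by continuity. Applying (A1) to both sides gives (3).

Now take $t$ so large that $2NL\eta_t<1$ from then on. By (3), no clipping occurs and **positive gaps stay positive**. So the number $n_t$ of positive gaps is nondecreasing, and it is bounded.

Suppose some gap is zero at time $t$. If a price is at an endpoint, it moves inside with probability at least $1/2$. Otherwise $p_i=p_j\in(0,\bar v)$ for some $i\to j$. With probability at least $1/4$ these sellers use $g_i^+$ and $g_j^-$, and (GD) makes their gap positive. Therefore
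$$
\Pr(\text{some gap is zero at time }t)\le4\,\mathbb E[n_{t+1}-n_t].
$$
The right side is summable. By the Borel–Cantelli lemma, almost surely no gap is zero for large $t$. The set of positive gaps is also eventually constant. So every gap eventually has a fixed nonzero sign, which fixes a strict order.

### Step 2. In a fixed strict order, the prices converge to a chain

Relabel the sellers so that $p_{1,t}>\dots>p_{N,t}$ for all large $t$. Suppose inductively that the prices of $S=\{1,\dots,k-1\}$ converge to a chain $q_S$ with positive prices. This is vacuous for $k=1$.

Put $b=b(q_S)$ and $h(x)=g_k^S(\min\{x,b\};q_S)$, and let $m\in(0,b]$ be as in (A2). Write $x_t=p_{k,t}$. The fixed order gives $\limsup x_t\le b$, so by (A1),

$$
x_{t+1}=x_t+\eta_t\big(h(x_t)+o(1)\big). \tag{4}
$$

Fix $\varepsilon>0$. For large $t$, we have $x_t<b+\varepsilon$ and each step is shorter than $\varepsilon$. By (2) and continuity, there is $c>0$ such that, for large $t$, whenever $|x_t-m|\ge\varepsilon$ the step points toward $m$ and has length at least $c\eta_t$. (The case $x_t\ge m+\varepsilon$ arises only if $m<b$.)

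Since $\sum\eta_t=\infty$, the sequence comes within $\varepsilon$ of $m$. After that it stays within $2\varepsilon$ of $m$. Hence $x_t\to m$.

It follows that $h(m)=0$, since otherwise (4) and $\sum\eta_t=\infty$ would make $x_t$ unbounded. For $k>1$, (A3) now excludes $m=b$. For $k=1$, we already know that $m<\bar v$. So $q_k=m$ lies in $(0,b)$ and extends the chain. This completes the induction.

The limit $q$ has distinct prices. Since lower prices are irrelevant, $R_k(\cdot,q_{-k})$ agrees near $q_k$ with the undercutting revenue that $q_k$ maximizes. Hence $q$ is an LNE. ∎

## 4. The structural theorem

Theorem 2 of [1] needs none of (A1)–(A3) or (GD). The argument below is the one in [1], with its lemmas merged.

**Proposition 1.** *List the sellers of an LNE $p$ in nonincreasing order of price. Fix $i$, and let $p'$ be obtained by setting the prices of all later sellers to $0$. Then $p_i$ locally maximizes $R_i(\cdot,p'_{-i})$. In the language of [1], $p$ belongs to a valid order-price pair.*

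*Proof.* If $p_i=0$, then $p'=p$. So let $p_i>0$. By (1), a customer who buys from $i$ at $p$ but not at $p'$ has some later seller $j\in E_i$ with $p_j=p_i$. Any price cut by $j$ would win her. Since $p$ is an LNE, such customers have mass zero, and $R_i(p')=R_i(p)$. By monotonicity, for $x$ near $p_i$,
$$R_i(x,p'_{-i})\le R_i(x,p_{-i})\le R_i(p)=R_i(p').\qquad∎$$

## Appendix. Dominance cannot be waived at three-way ties

**Proposition 2.** *There is a four-seller CLC model that satisfies Assumption 3 of [1], and satisfies the inequality of Assumption 2 wherever its two-sided derivative exists, in which gradient ascent with suitable initial prices and steps $\eta_t=\Theta(1/t)$ converges to a profile that is not an LNE.*

*Proof.* Take $\bar v=1$. We leave customer masses unnormalized, since normalizing only rescales the steps. Write $S+i$ for $S\cup\{i\}$, and write sets as strings of digits.

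**Target gradients.** Let $u(i,S)=3,0,-3,-4$ for $i=1,2,3,4$ respectively, with these exceptions:
$$
u(4,\emptyset)=0,\qquad u(1,4)=u(3,14)=1,\qquad u(2,134)=2,
$$
$$
u(1,24)=u(3,124)=-1,\qquad u(2,4)=-2.
$$
For distinct $i,j\notin S$, put $\Delta=u(i,S)-u(j,S+i)$. By inspection, $\Delta\ge0$ when $i<j$. Also, $\Delta=0$ only when $(i,j)=(1,3)$ and $4\in S$.

**Customers.** Put $\lambda_i=4^{-i}$, $\lambda_E=\prod_{k\in E}\lambda_k$ and
$$V(i,S)=\sum_{B\subseteq S}\lambda_{B+i}=\lambda_i\prod_{k\in S}(1+\lambda_k).$$
Fix a small $\varepsilon>0$, and define $\beta$ recursively by $\sum_{B\subseteq S}\beta(i,B)=V(i,S)-\varepsilon u(i,S)$. Then $\beta(i,B)=\lambda_{B+i}+O(\varepsilon)$. We use three groups of customers.

(a) *List customers* buy from the first affordable seller on an ordered list. Give the lists beginning with $s_1,\dots,s_k$ total weight $\beta(s_k,\{s_1,\dots,s_{k-1}\})/(k-1)!$. This is feasible for small $\varepsilon$: since $\sum\lambda_i<1$, each prefix outweighs its one-step extensions combined. With budget density $\varphi(w)=4(1-w)$ per unit weight, their contribution to $g_i^S$ is
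$$\sum_{B\subseteq S}\beta(i,B)\Big[\int_x^{b(p_B)}\varphi\;-\;x\varphi(x)\Big].$$

(b) For each nonempty $E$, a mass $\lambda_E$ of *shoppers* buys from the cheapest affordable seller in $E$, breaking ties uniformly. Their budgets have a smooth density with support $[3/4,1]$. They contribute $V(i,S)$ for $x\le3/4$. They also make revenue jump at every tie in $(0,1)$, so the two-sided derivative does not exist there.

(c) Further list customers have uniformly random complete lists. Their smooth budget density $\tilde\varphi$ vanishes on $[0,2/3]$ and is very large on $[3/4,1]$.

Let $G_i^S$ be the sum of these contributions and a correction $\ell_i(x)$. The correction is smooth, has integral zero, and cancels on $[0,3/4]$ the integrals with $B=\emptyset$ in (a) and (c). Its part for (a) is fixed before $\tilde\varphi$ is chosen, and its part for (c) is the same for all $i$. Then $G_i^S$ is Lipschitz, and it equals $\varepsilon u(i,S)$ when all prices are $1/2$.

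Let $i<j$ and $0<p_i=p_j=x<b(p_S)$. For $x\le3/4$,
$$
\begin{aligned}
G_i^S-G_j^{S+i}={}&(1-2x)^2\,[V(i,S)-V(j,S+i)]+4x(1-x)\,\varepsilon\Delta\\
&+\sum_{\emptyset\ne B\subseteq S}[\beta(i,B)-\beta(j,B)]\int_x^{b(p_B)}\varphi\;+\;c_S\,x\tilde\varphi(x),
\end{aligned}
$$
with $c_S>0$. All four terms are nonnegative. The second is positive if $S=\emptyset$, and the third is positive otherwise. For $x\ge3/4$, the term $c_Sx\tilde\varphi(x)$ outweighs the bounded remainder. So $G_i^S>G_j^{S+i}$ throughout.

Now take a small $\theta>0$. Let $\psi$ be smooth, odd about $1/2$ and supported within $\theta^2$ of $1/2$, with $|\psi'|\le1/2$ and with $\psi'=-1/2$ near $1/2$. Scale groups (a)–(c) by $\theta$, and add loyal customers so that
$$
g_i^S=\tfrac12-x+\theta G_i^S+\mathbf 1_{i=2}\,\psi(x).
$$
This is possible because the required loyal gradient $\frac12-x+\theta\ell_i+\mathbf 1_{i=2}\psi$ is decreasing and has integral zero. Its integral from $0$ to $x$, divided by $x$, is therefore a valid demand curve.

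**The hypotheses hold.** The dominance inequality survives the addition of $\psi$, since $|\psi|\le\theta^2$ and $\Delta\ge1$ for pairs $i<j$ containing seller 2. The gradients are bounded and Lipschitz, with $\partial_xg_i^S\le-1/4$. This gives Conditions 1–3.

Because of the shoppers, no undercutting maximum occurs at a tie. So Condition 4 concerns only chains. Each price in a chain solves $g=0$ and hence equals $1/2+O(\theta)$. Let $i$ be the last seller of a chain, with predecessors $S$. At the price of $i$, the left gradient of any further seller $j$ is
$$g_j^{S+i}=g_j^{S+i}-g_i^S=-\theta\varepsilon\Delta+O(\theta^2).$$
This is nonzero if $\Delta\ne0$. If $\Delta=0$, it is negative by the dominance inequality. Condition 4 follows.

**The trajectory.** Start with $p_4=1/2$. This price does not move while it is the highest. Put $y_i=1/2-p_i$ and
$$s=y_2-y_1,\qquad z=2y_1-y_2,\qquad \delta=y_3-y_1.$$
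Start with $z>0$ very small and
$$0<\delta\le z/20<|s|\le z/5. \tag{5}$$
The order is then $p_4>p_1>p_3>p_2$ if $s>0$, and $p_4>p_2>p_1>p_3$ if $s<0$. In both cases,
$$
(g_1,g_2,g_3)=\operatorname{sgn}(s)\,\theta\varepsilon\,(1,2,1)+(y_1,\tfrac32y_2,y_3)+O(\theta z).
$$
Take the step $\eta=(|s|+z/10)/(\theta\varepsilon)$. The new values are
$$
\begin{aligned}
s'&=-\operatorname{sgn}(s)\,z/10+O(\eta z),\\
z'&=z-\eta\,\big(z/2-s+O(\theta z)\big),\\
\delta'&=(1-\eta)\delta+O(\theta\eta z).
\end{aligned}
$$
For small $\theta$, and then small $z$, these give
$$1-\tfrac34\eta\le z'/z\le1-\tfrac14\eta,\qquad \delta'\le z'/20<|s'|\le z'/5.$$
Sellers 1 and 3 are adjacent, so dominance and the Lipschitz bound give $\delta'\ge(1-L\eta)\delta>0$. Thus (5) persists.

No tie ever occurs, so the steps form a deterministic sequence. Since $\eta=\Theta(z)$ and $z'=z-\Theta(z^2)$, both $z_t$ and $\eta_t$ are $\Theta(1/t)$. All four prices tend to $1/2$. This profile is not an LNE, because any small price cut wins a fixed positive mass of shoppers. ∎
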